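\documentclass[11pt, letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fl}{\mathcal{F}\!\ell}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\tube}{X^{\circledcirc}_{/x}}

\begin{document}

\title{Galleries and the unibranchness of local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

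\begin{abstract}
We give a short proof of the theorem of Gleason--Louren\c{c}o that v-sheaf local models are unibranch, for all parahoric groups and all coweights. A ray in the building enlarges any point of the special fiber to a closed union of semi-infinite cells, without changing the cohomology of nearby cycles in degree zero. Braden's theorem then shows that this cohomology has dimension at most one. The proof uses no perverse sheaves, no combinatorics of admissible sets, and no reduction to equal characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Local models describe the singularities of integral models of Shimura varieties with parahoric level, see \cite{RZ96}. A basic question is whether they are normal with reduced special fiber. G\"ortz \cite{Gor01} answered it for $\GL_n$. Zhu \cite{Zhu14} and Pappas--Zhu \cite{PZ13} treated tame groups, by way of the coherence conjecture of \cite{PR08}. Scholze--Weinstein \cite{SW20} then defined local models for all groups as v-sheaves, and these were studied in \cite{AGLR22}.

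\begin{definition}\label{def}
Let $F$ be a non-archimedean local field of residue characteristic $p$, with ring of integers $O$. Let $\calG$ be a parahoric $O$-model of a connected reductive $F$-group $G$, and let $\mu$ be a conjugacy class of geometric cocharacters with reflex field $E$. The local model $\calM_{\calG,\mu}$ is the closure of the Schubert variety $\Gr_{G,\mu}$ in the Beilinson--Drinfeld Grassmannian $\Gr_{\calG,O_E}$. It is \emph{unibranch} if its tubular neighborhood at each closed point of the special fiber is connected, see \cite[Definitions 4.38 and 4.52]{Gle22}.
\end{definition}

We give a new proof of the main theorem of Gleason--Louren\c{c}o.

\begin{theorem}[{\cite[Theorem 1.3]{GL24}}]\label{main}
For every $F$, $\calG$ and $\mu$ as above, $\calM_{\calG,\mu}$ is unibranch.
\end{theorem}

If $\mu$ is minuscule or $F$ has characteristic $p$, then $\calM_{\calG,\mu}$ comes from a weakly normal scheme. As observed in \cite{GL24}, the theorem and \cite[Lemma 7.26]{AGLR22} imply that this scheme is normal with reduced special fiber.

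The proof in \cite{GL24} reduces to Iwahori level and treats points of codimension at most one with the Wakimoto filtration of \cite{ALWY22}. It reaches the other points using the perversity of nearby cycles, a comparison between analytic and formal nearby cycles, and the $S_2$ property of the admissible locus. The last of these is deduced from Zhu's theorem, and now also follows from the shellability theorem of He--Schremmer--Yu \cite{HSY26}. We need none of these results. Nor do we use geometric Satake, the normality of Schubert varieties, or the identification of the special fiber with the admissible locus. Apart from the six operations, our only cohomological input is Braden's theorem, on which the Wakimoto filtration of \cite{ALWY22} also depends.

Here is the argument. Let $X$ be the local model over a complete algebraic closure, let $K$ be the nearby cycles of the constant sheaf $\Lambda=\mathbb{F}_\ell$, and let $x$ be a closed point of the special fiber. Draw a ray in the building from the base alcove through $x$. Each wall that it crosses after $x$ lets us enlarge $\{x\}$ by a family of affine lines along which $K$ is constant. Such a family has no compactly supported cohomology in degrees $0$ and $1$. We end with a closed subscheme $Z$ that is a union of attracting cells for a $\Gm$-action determined by the ray. Writing $X^+_s$ and $X^+_\eta$ for the attractors of the two fibers, we get
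\begin{equation}\label{chain}
\begin{split}
\dim H^0(\tube,\Lambda)&\leq \dim H^0(K_x)=\dim H^0(Z,K)\\
&\leq \dim H^0_c(X_s^+,K)=\dim H^0_c(X^+_\eta,\Lambda)\leq 1.
\end{split}
\end{equation}
The second equality is Braden's theorem. The last inequality holds because a Schubert variety has only one closed attracting cell.

Several ingredients have earlier sources. Counting the components of tubes by a stalk of nearby cycles is the starting point of \cite{GL24}. That hyperbolic localization \cite{Bra03} commutes with nearby cycles is due to Richarz \cite{Ric19}, and this was applied to local models in \cite{HR21,AGLR22}. Torus actions are used to prove unibranchness in equal characteristic in \cite{LLHLM23} and \cite[Section 2]{GL24}, but there they involve loop rotation, which does not exist over a $p$-adic field. Our choice of direction for $x$ is that of the acute cones of Haines--Ng\^o \cite{HN02}, and $Z$ is modeled on the obtuse cones of Haines--He \cite{HH17}. The passage from $Z$ to $x$ is in the spirit of Horrocks' connectedness theorem for fixed loci of additive groups \cite{Hor69}. The step that we believe to be new is Proposition \ref{prop:gallery}, together with its use in \eqref{chain}.

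\subsection{Conventions}
Let $C$ be a completed algebraic closure of $F$, with residue field $k$. Put $X=\calM_{\calG,\mu}\times_{\Spd O_E}\Spd O_C$. It depends only on the base change of $\calG$ to the completed maximal unramified extension, so from now on $F$ and $O$ denote this extension and its ring of integers. In particular $G$ is quasi-split.

All $k$-schemes are perfect, including $\bbA^1$ and $\bbP^1$. Fix a prime $\ell\neq p$ and put $\Lambda=\mathbb{F}_\ell$. We use the \'etale formalism of \cite{Sch17}. Sheaves and cohomology on a $k$-scheme $Y$ mean those on the v-sheaf $Y^\diamondsuit\colon (R,R^+)\mapsto Y(R)$. Complexes on $\Spd k$ and on $\Spd C$ are identified with complexes of $\Lambda$-vector spaces.

\section{Geometry of galleries}

In this section we work in the affine flag variety $\Fl=LG/L^+\calG$, with base point $e$. Let $\mathbf f$ be the facet of $\calG$. Consider a maximal split torus $S$ whose apartment $\scrA$ contains $\mathbf f$, with centralizer $T$ and normalizer $N$. We call the points of $N(F)e$ \emph{standard}. The stabilizer of $ne$ is the parahoric group of the facet $n\mathbf f\subset\scrA$. We view parahoric groups and affine root groups as subgroups of $LG$.

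We recall three facts from Bruhat--Tits theory, see \cite{BT84}, \cite[Section 8]{PR08} and \cite[Sections 3 and 5]{AGLR22}. They hold on points with values in any algebraically closed extension of $k$, with the same apartment.

\begin{enumerate}
\item[(B1)] Let $I$ be the Iwahori group of an alcove of $\scrA$, and $U$ the unipotent radical of a Borel subgroup containing $T$. Every $I$-orbit and every $LU$-orbit in $\Fl$ is locally closed and contains exactly one standard point.
\item[(B2)] The affine root group $U_\beta$ of a closed half-apartment $\beta$ lies in the parahoric group of every facet contained in $\beta$.
\item[(B3)] Let $I\subset P$ be the parahoric groups of an alcove $\mathbf c\subset\scrA$ and of one of its panels. Let $\beta\supset \mathbf c$ and $\beta'$ be the half-apartments bounded by the wall of this panel, and let $s\in N(F)\cap P$ lift the reflection in this wall. Then $P/I\simeq\bbP^1$, and each of $U_\beta$ and $U_{\beta'}$ acts transitively on the complement of a point. There is a morphism $u\colon\bbA^1\to U_\beta\subset I$ such that $a\mapsto u(a)sI$ identifies $\bbA^1$ with the complement of the base point.
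\end{enumerate}

\begin{lemma}\label{lem:wall}
In the situation of \textup{(B3)}, let $Y\subset\Fl$ be a perfectly proper $I$-stable closed subscheme. Then $PY$ is closed and perfectly proper, and the map
\[
\bbA^1\times(sY\smallsetminus Y)\longrightarrow PY\smallsetminus Y,\qquad (a,z)\longmapsto u(a)z,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The source of the action map $m\colon P\times^IY\to \Fl$ is perfectly proper, and its image is $PY$. Since $u(a)$ preserves $Y$, the displayed map is the restriction of $m$ over $PY\smallsetminus Y$. A proper universally bijective map of perfect schemes is an isomorphism \cite[Lemma 3.8]{BS17}. So it suffices to show that the fiber over a geometric point $z\in PY\smallsetminus Y$ is a single point.

This fiber is the non-empty closed subset $\{gI: z\in gY\}$ of $P/I\simeq\bbP^1$, and it misses the base point. After translating by $I$, we may assume that $z$ is standard. By (B2), $z$ is fixed by $U_\beta$ or by $U_{\beta'}$. Hence the fiber is stable under a group acting transitively on the complement of a point. As it is closed and not all of $\bbP^1$, it equals that point.
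\end{proof}

Now let $A\subset\Fl$ be a finite union of Schubert varieties for $L^+\calG$. Given $S$ and $U$ as in (B1), the \emph{cells} of $A$ are the subschemes $A_v=A\cap LU\cdot v$, for standard $v$. Choose a cocharacter $\chi$ of $S$ that is positive on the roots of $U$, and let $\Gm$ act through $t\mapsto\chi([t])\in L^+\calG$, where $[t]$ is the Teichm\"uller lift. Then $LU\cdot v$ flows to $v$ as $t\to 0$. So the non-empty cells are indexed by the finitely many standard points of $A$.

We call a complex $K$ on $A$ \emph{equivariant} if its pullbacks along the action and the projection $L^+\calG\times A\to A$ are isomorphic.

\begin{proposition}\label{prop:gallery}
Let $x\in A(k)$. One can choose $S$, $U$ and a closed subscheme $Z\subset A$ containing $x$ such that:
\begin{enumerate}
\item $Z$ is a union of cells $A_v$;
\item for every equivariant complex $K$ on $A$ in degrees $\geq 0$, the restriction map $H^0(Z,K)\to H^0(K_x)$ is bijective.
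\end{enumerate}
\end{proposition}

\begin{proof}
If $G$ is a torus, then $\Fl$ is discrete and we take $Z=\{x\}$. Otherwise write $x=ge$, and choose $S$ so that $\scrA$ contains both $\mathbf f$ and $g\mathbf f$. Choose alcoves $\mathbf a$ and $\mathbf c_0$ of $\scrA$ whose closures contain $\mathbf f$ and $g\mathbf f$ respectively.

Draw a ray from a general point of $\mathbf a$ through a general point of $\mathbf c_0$. It is parallel to no wall, and it meets no two walls at the same point. From $\mathbf c_0$ onwards it traverses a gallery $\mathbf c_0,\mathbf c_1,\mathbf c_2,\dots$. Let $U$ be the unipotent group whose roots are those increasing along the ray. Let $I_n$ be the Iwahori group of $\mathbf c_n$, and $P_n$ the parahoric group of the panel between $\mathbf c_{n-1}$ and $\mathbf c_n$. Put
\[
Y_0=\{x\},\qquad Y_n=P_nY_{n-1},\qquad Z_n=A\cap Y_n.
\]
The group $I_0$ fixes $x$, and $P_n$ contains both $I_{n-1}$ and $I_n$. By induction and Lemma \ref{lem:wall}, the $Y_n$ form an increasing sequence of closed subschemes, and $Y_n$ is $I_n$-stable.

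We claim that $Z_n$ is eventually constant and a union of cells. Let $h$ be a geometric point of $LU$. It is a product of elements of affine root groups $U_\beta$, where each $\beta$ contains a tail of the gallery. By (B2), $h\in I_n$ for all large $n$. Therefore $\bigcup_n Y_n$ is $LU$-stable on geometric points, and $\bigcup_nZ_n$ is a finite union of cells. These cells have finitely many generic points, all of which lie in a single $Z_n$. As $Z_n$ is closed, it equals the whole union. We take $Z$ to be this $Z_n$, which proves (1).

For (2), it suffices to show that $H^0(Z_n,K)\to H^0(Z_{n-1},K)$ is bijective for each $n\geq 1$. Apply (B3) to $\mathbf c_{n-1}$ and $I_{n-1}\subset P_n$. The ray starts in $\mathbf a$ and crosses each wall at most once, so the half-apartment $\beta\supset\mathbf c_{n-1}$ also contains $\mathbf a$. By (B2), the morphism $u$ takes values in $L^+\calG$, and so $u(a)$ preserves $A$. Lemma \ref{lem:wall} now gives an isomorphism
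\[
\bbA^1\times W\xrightarrow{\ \sim\ } Z_n\smallsetminus Z_{n-1},\qquad W=A\cap(sY_{n-1}\smallsetminus Y_{n-1}).
\]
By equivariance, the pullback of $K$ to $\bbA^1\times W$ comes from $W$. Since $R\Gamma_c(\bbA^1,\Lambda)\simeq\Lambda[-2]$, we obtain
\[
R\Gamma_c(Z_n\smallsetminus Z_{n-1},K)\simeq R\Gamma_c(W,K)[-2].
\]
This complex lies in degrees $\geq 2$, and the excision sequence gives the claim.
\end{proof}

\begin{remark}
Take $G=\GL_2$, $\calG$ Iwahori and $\mu=(1,0)$. The special fiber of the local model consists of the edges of the tree that meet the base edge. These form two projective lines crossing at a point $x$. The ray leaves the base edge through one of its vertices, $\bigcup_nY_n$ is a horoball, and $Z$ is the line of edges through that vertex.
\end{remark}

\section{Localization of nearby cycles}

We use the following basic properties of $X$. For $p$-adic $F$ they are in \cite[Section 4]{AGLR22}, see in particular Propositions 4.13 and 4.14 there. In characteristic $p$ they hold because $X$ comes from a flat projective scheme, the global Schubert variety of \cite{Ric16}.

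\begin{enumerate}
\item[(X1)] The map $X\to\Spd O_C$ is proper, representable in spatial diamonds, and of finite transcendence dimension. The subsheaf $X\subset \Gr_{\calG,O_C}$ is stable under $L^+\calG$.
\item[(X2)] The generic fiber $X_\eta$ is dense. It is the union of the orbits $L^+G\cdot\xi^\lambda$, where $\xi$ is a uniformizer of $B^+_{\mathrm{dR}}(C)$ and $\lambda$ runs over the weights of the irreducible representation $V_\mu$ of the complex dual group.
\item[(X3)] The special fiber $X_s$ equals $A^\diamondsuit$ for some finite union $A\subset\Fl$ of Schubert varieties.
\end{enumerate}

Write $j$ and $i$ for the inclusions of the generic and special fibers, both for $X$ and for $\Spd O_C$. Put
\[
K=i^*Rj_*\Lambda.
\]
This complex on $A$ lies in degrees $\geq 0$, and it is equivariant. Indeed, $L^+\calG$ acts on $X$ through a quotient $\calG(B^+_{\mathrm{dR}}/\xi^m)$. This quotient is an iterated extension of $\calG^\diamondsuit$ by vector groups, hence cohomologically smooth. By smooth base change \cite[Proposition 23.16]{Sch17}, $Rj_*$ commutes with pullback along both the action and the projection.

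Let $S$, $U$ and $\chi$ be as in the previous section. The cocharacter $\chi$ extends to $\mathbb{G}_{m,O}\to\calG$, so $\Gm$ acts on all of $X$ through $t\mapsto\chi([t])$. Again by smooth base change, $Rj_*\Lambda$ descends to $[X/\Gm]$. We recall Braden's theorem in the form proved by Fargues--Scholze.

\begin{theorem}[{\cite[Hypothesis IV.6.1, Theorem IV.6.5]{FS21}}]\label{thm:braden}
Let $\Gm$ act on a v-sheaf $X$ that is proper, representable in spatial diamonds and of finite transcendence dimension over a base. Suppose that the fixed locus $X^0$ is a finite disjoint union of open and closed pieces, whose attractors and repellers form two decompositions of $X$ into locally closed subsheaves. Let $X^+$ and $X^-$ be the disjoint unions of the attractors and of the repellers, with the natural maps $q^\pm\colon X^\pm\to X$ and $p^\pm\colon X^\pm\to X^0$. Then
\[
Rp^+_!\,q^{+*}M\simeq Rp^-_*\,Rq^{-!}M
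\]
for every complex $M$ pulled back from $[X/\Gm]$.
\end{theorem}

The hypothesis holds for our $X$. A closed embedding $\calG\to\GL_n$ gives an equivariant monomorphism $X\to\Gr_{\GL_n,O_C}$, which is a closed immersion since $X$ is proper. We can therefore restrict the semi-infinite stratifications of \cite[Proposition VI.3.1]{FS21} for $\pm\chi$ to $X$. That result also shows that the pieces of $X^+$ can be numbered so that
\begin{equation}\label{filtration}
X_1^+\cup\dots\cup X_r^+\ \text{ is closed in $X$ for every $r$.}
\end{equation}
By the Iwasawa decomposition, the fixed points in each fiber are isolated and the attractors are
\[
X_s^+=\bigsqcup_v A_v^\diamondsuit,\qquad X_\eta^+=\bigsqcup_\lambda X_\lambda,\qquad X_\lambda=X_\eta\cap LU\cdot\xi^\lambda,
\]
where $\lambda$ runs over the weights of $V_\mu$.

\begin{lemma}\label{lem:nearby}
We have $H^0_c(X_s^+,K)\simeq H^0_c(X_\eta^+,\Lambda)$.
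\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:braden} to $Rj_*\Lambda$ on $X$ and to $\Lambda$ on $X_\eta$, and push forward along the proper map from the fixed locus to the base. The left side of Braden's isomorphism commutes with $i^*$, and the right side commutes with $Rj_*$; compare \cite[Proposition IV.6.12]{FS21}. Hence
\[
R\Gamma_c(X_s^+,K)\simeq i^*Rj_*R\Gamma_c(X_\eta^+,\Lambda),
\]
where $i$ and $j$ now refer to $\Spd O_C$.

It remains to recall that $j_*\Lambda=\Lambda$ on $\Spd O_C$, see also \cite[Remark V.4.3]{FS21}. We may check this after the cohomologically smooth base change $\Spd k(\!(z)\!)\to\Spd k$. The tilt of $C$ is a completed algebraic closure of $k(\!(t)\!)$. So $\Spd O_C$ becomes an inverse limit of open unit discs, indexed by the finite extensions of $k(\!(t)\!)$, and $j$ removes the origin. Under the transition maps, a disc about the origin pulls back to a disc about the origin. The claim follows because annuli, and hence punctured discs, are geometrically connected.
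\end{proof}

\begin{lemma}\label{lem:generic}
We have $\dim H^0_c(X_\eta^+,\Lambda)\leq 1$.
\end{lemma}

\begin{proof}
Each $X_\lambda$ is connected, because the monoid $\bbA^1$ contracts it to $\xi^\lambda$. So $H^0_c(X_\lambda,\Lambda)$ has dimension at most one, and it vanishes unless $X_\lambda$ is closed in $X_\eta$. We show that $X_\lambda$ is not closed unless $\lambda$ is the lowest weight of $V_\mu$, using the familiar root curves of \cite[Section 3]{MV07}.

If $\lambda$ is not the lowest weight, there is an absolute root $\alpha$ of $U$ such that $\lambda'=\lambda-\alpha^\vee$ is also a weight. Put $m=\langle\alpha,\lambda\rangle-1$ and $c=[a]\xi^m$, for $a\in\Gm$. The $\mathrm{SL}_2$-relation
\[
x_\alpha(c)=x_{-\alpha}(c^{-1})\,\alpha^\vee(c)\,n_\alpha\,x_{-\alpha}(c^{-1})
\]
holds for the usual root homomorphisms $x_{\pm\alpha}$ and lift $n_\alpha$ of the reflection $s_\alpha$. The last factor fixes $\xi^\lambda$, and $m\alpha^\vee+s_\alpha\lambda=\lambda'$. Therefore
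\[
x_\alpha([a]\xi^m)\cdot\xi^\lambda=x_{-\alpha}([a^{-1}]\xi^{-m})\cdot\xi^{\lambda'}
\]
in $\Gr_G$. One of $m$ and $-m$ is non-negative, so this curve lies in $X_\eta$ by (X2). The left side shows that it lies in $X_\lambda$. The right side shows that it tends to $\xi^{\lambda'}\notin X_\lambda$ as $a^{-1}\to0$.
\end{proof}

\section{Proof of connectedness}

Let $x\in A(k)$. The formal neighborhood $\widehat X_{/x}$ is an open subsheaf of $X$ containing $x$ \cite[Definition 4.18, Proposition 4.22]{Gle22}. Its generic fiber is the tubular neighborhood $\tube$.

\begin{lemma}\label{lem:stalk}
The map $H^0(\tube,\Lambda)=H^0(\widehat X_{/x},j_*\Lambda)\to H^0(K_x)$ is injective.
\end{lemma}

\begin{proof}
Let $\phi$ be in the kernel. The vanishing locus of a section of an \'etale sheaf is open, so $\phi$ vanishes on an open neighborhood $V$ of $x$ in $|\widehat X_{/x}|$.

Let $y$ be a rank one point of $\tube$. By the definition of specialization, there are an algebraically closed perfectoid field $C'$ and a map $\Spd O_{C'}\to\widehat X_{/x}$ sending the generic point to $y$ and the closed point to $x$. The only open neighborhood of the closed point of $|\Spd O_{C'}|$ is the whole space. Hence $y\in V$ and $\phi(y)=0$. Every point of $\tube$ has a rank one generization and $\phi$ is locally constant, so $\phi=0$.
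\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in A(k)$, and choose $S$, $U$ and $Z$ by Proposition \ref{prop:gallery}. Lemma \ref{lem:stalk} and part (2) of the proposition give
\[
\dim H^0(\tube,\Lambda)\leq\dim H^0(K_x)=\dim H^0(Z,K).
\]
By part (1) and \eqref{filtration}, $Z$ has a finite filtration by closed subsets whose successive differences are disjoint unions of cells. Excision, followed by Lemmas \ref{lem:nearby} and \ref{lem:generic}, gives
\[
\dim H^0(Z,K)\leq\sum_{v\in Z}\dim H^0_c(A_v,K)\leq\dim H^0_c(X_s^+,K)\leq 1.
\]
The tube $\tube$ is non-empty, because $\widehat X_{/x}$ is open and $X_\eta$ is dense. Hence it is connected.

Finally, let $x_0$ be a closed point of the special fiber of $\calM_{\calG,\mu}$ over $O_E$. The preimage in $X_\eta$ of its tubular neighborhood is the union of the $\tube$ for $x$ above $x_0$. The absolute Galois group of $E$ permutes these transitively. So each of them surjects onto the tubular neighborhood at $x_0$, which is therefore connected.
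\end{proof}

\end{document}
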